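# The quantum Dolbeault operator squares to zero by the quantum Serre relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer and Tucker-Simmons proved that the Dolbeault–Dirac operator $D=\eth+\eth^*$ of a quantized irreducible compact Hermitian symmetric space satisfies $D^2=\eth\eth^*+\eth^*\eth$. Their proof rests on Zwicknagl's identification of a braided symmetric algebra with a quantum Schubert cell. We give a short proof from textbook facts, uniform in the Cartan type and carried out at a fixed real $q>1$. It reduces $\eth^2=0$ to the defining relations $E_jE_t^2-(q_t+q_t^{-1})E_tE_jE_t+E_t^2E_j=0$ of $U_q(\mathfrak g)$.

## 1. Introduction

The element $\eth$ of [KT] couples quantum root vectors in $U_q(\mathfrak g)$ to the generators of a braided exterior algebra of Berenstein and Zwicknagl [BZ]. The relations of that algebra are given by the positive eigenspaces of an $R$-matrix. The content of the main theorem [KT, Theorem 1.1] is that the root vectors satisfy the dual relations.

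### Previous work

In [KT], and likewise in [TS], this is obtained from Zwicknagl's theorem [Z, Main Theorem 5.6] by quadratic duality. That theorem determines the whole algebra generated by the root vectors. It relies on:

- the quantum Poincaré–Birkhoff–Witt (PBW) theorem;
- the Levendorskii–Soibelman commutation relations;
- the stability of a twisted quantum Schubert cell under the Levi factor;
- a comparison with the classical limit $q\to1$.

Quadratic algebras of this kind were constructed earlier by Kamita, Morita and Tanisaki [KMT], and the corresponding differential calculi by Heckenberger and Kolb [HK]. Matassa [M] reproved the stability statement.

Recently Tanisaki [T, §3] described a quantum Dolbeault complex whose exterior algebra is *defined* as the quadratic dual of the algebra of root vectors. The identity $d^2=0$ is then formal. To deduce the theorem of [KT] from it, one still has to match these relations with the eigenspaces of the $R$-matrix.

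### What is new

The theorem is that of [KT]; the contribution is a simpler proof. Write $\mathfrak u$ for the abelian nilradical and $\alpha_t$ for the simple root that defines it. There are three steps.

1. The $R$-matrix is self-adjoint and triangular, so its signature on each weight space can be read off. Hence the space of relations to be checked has the character of $\Lambda^2\mathfrak u$.
2. By Serre's presentation, every lowest weight of $\Lambda^2\mathfrak u$ has the form $2\alpha_t+\alpha_j$.
3. In such a weight there is only one possible relation, and it is a quantum Serre relation.

We use no quantum PBW basis, no Levendorskii–Soibelman relations, no theory of quantum Schubert cells and no limit in $q$. The Koszul and Frobenius properties proved in [KT] are not needed either. Even the fact that the root vectors span a module, which the definition of $\eth$ presupposes, is proved directly from the triangular decomposition (§4). Zwicknagl's isomorphism then follows in a few lines (§5).

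The statements in steps 1 and 2 are known: see [BZ] for the first, while the second is a special case of Kostant's theorem [Ko]. We prove both. For step 2 we use the familiar link between defining relations and central extensions. Generating a module from a single Chevalley generator under the adjoint action is also a known device; see for example [G]. To my knowledge, the signature argument and this route to the theorem are new.

## 2. Setting and statement

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, where $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $d_i=(\alpha_i,\alpha_i)/2$. Fix $t\in I$ such that $\alpha_t$ has coefficient $1$ in the highest root, and put $J=I\setminus\{t\}$.

Let $\mathfrak l$ be the Levi subalgebra defined by $J$. The sum of the positive root spaces is $\mathfrak n=\mathfrak n_J\ltimes\mathfrak u$, where $\mathfrak n_J=\mathfrak n\cap\mathfrak l$ and $\mathfrak u$ is the sum of the root spaces with $\alpha_t$-coefficient $1$. The ideal $\mathfrak u$ is abelian. It is the simple $\mathfrak l$-module of lowest weight $\alpha_t$.

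Fix $q>1$ and put $q_i=q^{d_i}$. Let $U=U_q(\mathfrak g)$, with generators $E_i,F_i,K_\lambda$ and the conventions of [J] and [KT]. In particular $K_i=K_{\alpha_i}$ and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=K_iF_i,\qquad K_\lambda^*=K_\lambda .$$
Write $S$ for the antipode. The adjoint action $a\triangleright x=a_{(1)}xS(a_{(2)})$ satisfies
$$E_i\triangleright x=E_ix-K_ixK_i^{-1}E_i,\qquad F_i\triangleright x=[F_i,x]K_i,\tag{1}$$
and the multiplication $m\colon U\otimes U\to U$ is a module map for this action.

Let $U^+,U^0,U^-$ be the subalgebras generated by the $E_i$, the $K_\lambda$ and the $F_i$ respectively. Let $L=U_q(\mathfrak l)$ be generated by $U^0$ and the $E_j,F_j$ with $j\in J$. Let $L^+$ be generated by these $E_j$. All modules are of type 1.

### Textbook facts used

**(F1)** The Lie algebra $\mathfrak n$ is presented by generators $e_i$ and the Serre relations $(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0$ for $i\ne j$ [S, Chapter VI].

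**(F2)** Multiplication $U^+\otimes U^0\otimes U^-\to U$ is bijective. The algebra $U^+$ is presented by the $E_i$ and the quantum Serre relations, which can be written $E_i^{1-a_{ij}}\triangleright E_j=0$ for $i\neq j$ [J, 4.18, 4.21].

**(F3)** Finite-dimensional $L$-modules are completely reducible. The simple ones have the same characters as the simple $\mathfrak l$-modules with the same lowest weights. A module generated by a nonzero weight vector that is killed by each $F_j$ and by a power of each $E_j$ $(j\in J)$ is finite-dimensional and simple [J, Chapter 5], [VY, Chapter 3].

**(F4)** Lusztig's automorphisms $T_w$ of $U$ satisfy $T_w(K_\lambda)=K_{w\lambda}$ and $T_i^{-1}(E_i)=-K_i^{-1}F_i$, and $T_{ww'}=T_wT_{w'}$ when lengths add. If $w\alpha_i$ is positive, then $T_w(E_i)\in U^+$. If $w\alpha_i=\alpha_j$, then $T_w(E_i)=E_j$ [J, 8.14, 8.18, 8.20].

### Braided exterior algebras

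Let $Y$ be a finite-dimensional simple $L$-module with its invariant inner product. Give $Y\otimes Y$ the product inner product $(\cdot\mid\cdot)$. The braiding $\widehat R$ is the invertible module endomorphism of $Y\otimes Y$ such that
$$\widehat R(v\otimes w)\in q^{(\mu,\nu)}\,w\otimes v+\sum_{\beta}Y_{\nu+\beta}\otimes Y_{\mu-\beta}\qquad(v\in Y_\mu,\ w\in Y_\nu),\tag{2}$$
where $\beta$ runs over nonzero sums of positive roots.

The braiding is self-adjoint. Indeed, $\widehat R^*$ is again a module map of the form (2). For a lowest weight vector $v$, condition (2) prescribes such a map on $v\otimes Y$, and this subspace generates $Y\otimes Y$.

We therefore have an orthogonal decomposition into submodules
$$Y\otimes Y=\mathrm{Sym}_Y\oplus\mathrm{Alt}_Y,$$
where the summands are spanned by the eigenvectors of $\widehat R$ with positive and negative eigenvalues respectively. They are the spaces $\ker(\sigma-1)$ and $\ker(\sigma+1)$ for the commutor $\sigma=\widehat R(\widehat R^*\widehat R)^{-1/2}$ used in [KT]. The braided exterior algebra $\Lambda_q(Y)$ is the tensor algebra of $Y$ modulo the ideal generated by $\mathrm{Sym}_Y$. The braided symmetric algebra $S_q(Y)$ is defined in the same way from $\mathrm{Alt}_Y$.

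### The quantized nilradical

Put $V=L\triangleright E_t\subset U$. For $j\in J$ we have $F_j\triangleright E_t=0$ by (1), and $E_j^{1-a_{jt}}\triangleright E_t=0$ by (F2). By (F3), $V=L^+\triangleright E_t$ is the simple $L$-module with the character of $\mathfrak u$.

Let $V'$ be its dual module, with invariant nondegenerate pairing $\langle\cdot,\cdot\rangle\colon V'\otimes V\to\mathbb C$. The modules $V$ and $V'$ are called $\mathfrak u_+$ and $\mathfrak u_-$ in [KT].

Let $w_0$ and $w_J$ be the longest elements of the Weyl groups of $\mathfrak g$ and $\mathfrak l$. Choose any reduced expression $w_0=s_{i_1}\cdots s_{i_{M+N}}$ with $s_{i_1}\cdots s_{i_M}=w_J$. For $1\le k\le N$ put
$$\xi_k=s_{i_1}\cdots s_{i_{M+k-1}}(\alpha_{i_{M+k}}),\qquad x_k=E_{\xi_k}=T_{i_1}\cdots T_{i_{M+k-1}}(E_{i_{M+k}}).$$
The whole expression enumerates the positive roots of $\mathfrak g$, and its first $M$ letters enumerate those of $\mathfrak l$. So $\xi_1,\dots,\xi_N$ are the roots of $\mathfrak u$. The vector $x_k$ has weight $\xi_k$.

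**Theorem.**

(a) *The root vectors $x_1,\dots,x_N$ form a basis of $V$.*

(b) *Let $y_1,\dots,y_N$ be the dual basis of $V'$. Let $C$ be any $*$-algebra and $\gamma\colon\Lambda_q(V')\to C$ any algebra homomorphism. Put*
$$\eth=\sum_kS^{-1}(x_k)\otimes\gamma(y_k)\in U\otimes C,\qquad D=\eth+\eth^*.$$
*Then $\eth^2=0$ and $D^2=\eth\eth^*+\eth^*\eth$.*

Theorem 1.1 of [KT] is the case where $C=\mathrm{Cl}_q=\operatorname{End}_{\mathbb C}\Lambda_q(V)$, with an arbitrary $*$-structure, and $\gamma=\gamma_-$. There $\Lambda_q(V)$ is identified with the graded dual of $\Lambda_q(V')$ (see §5), and $\gamma_-(y)$ is the transpose of right multiplication by $y$. This is a homomorphism by associativity.

The proof of (b) works for any pair of dual bases of $V$ and $V'$, so we give it first.

## 3. Proof of (b)

**Lemma 1.** *Let $Y$ be a finite-dimensional simple $L$-module with weights $\mu_1,\dots,\mu_n$. Then the weights of $\mathrm{Alt}_Y$ are the $\mu_a+\mu_b$ with $a<b$. Weights are counted with multiplicity.*

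*Proof.* Take an orthonormal basis $v_1,\dots,v_n$ with $v_a$ of weight $\mu_a$. Number it so that $a<b$ whenever $\mu_b-\mu_a$ is a nonzero sum of positive roots. Let $P_<$ and $P_\le$ be the spans of the $v_a\otimes v_b$ with $a<b$ and with $a\le b$ respectively.

Let $a\le b$. By (2), every term $v_c\otimes v_d$ of $\widehat R(v_a\otimes v_b)$ has $c>d$, except for the leading term when $a=b$. So for $z=\sum_{a\le b}z_{ab}\,v_a\otimes v_b$ we get
$$(z\mid\widehat Rz)=\sum_aq^{(\mu_a,\mu_a)}|z_{aa}|^2 .$$
Thus the Hermitian form $(z\mid\widehat Rz)$ vanishes on $P_<$ and is nonnegative on $P_\le$. It is positive definite on $\mathrm{Sym}_Y$ and negative definite on $\mathrm{Alt}_Y$. Hence $P_<\cap\mathrm{Sym}_Y=0$ and $P_\le\cap\mathrm{Alt}_Y=0$, which gives weight-preserving injections
$$P_<\hookrightarrow (Y\otimes Y)/\mathrm{Sym}_Y\cong\mathrm{Alt}_Y\hookrightarrow (Y\otimes Y)/P_\le .$$
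Both ends have the weights $\mu_a+\mu_b$ with $a<b$. ∎

**Lemma 2.** *The lowest weight $\nu$ of any simple summand of the $\mathfrak l$-module $\Lambda^2\mathfrak u$ equals $2\alpha_t+\alpha_j$ for some $j\in J$ with $a_{tj}=-1$.*

*Proof.* Decompose $\Lambda^2\mathfrak u$ into simple summands. Let $\omega$ be the linear form that projects to the given summand and takes the coefficient of its lowest weight vector. Then $\omega$ is nonzero, is supported in weight $\nu$, and vanishes on $\mathfrak n_J\cdot\Lambda^2\mathfrak u$.

Make $\mathfrak u\oplus\mathbb Cc$ a Lie algebra with $c$ central and $[x,y]=\omega(x\wedge y)c$ for $x,y\in\mathfrak u$. Then $\mathfrak n_J$ acts on it by derivations that kill $c$. The Lie algebra
$$\tilde{\mathfrak n}=\mathfrak n_J\ltimes(\mathfrak u\oplus\mathbb Cc)$$
is graded by weights, with $c$ of weight $\nu$. Since $\mathfrak u$ is abelian, $\tilde{\mathfrak n}/\mathbb Cc=\mathfrak n$.

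The subalgebra of $\tilde{\mathfrak n}$ generated by the $e_i$ maps onto $\mathfrak n$. It therefore contains lifts of all $x,y\in\mathfrak u$, and hence their brackets $\omega(x\wedge y)c$. So it is all of $\tilde{\mathfrak n}$.

As $\dim\tilde{\mathfrak n}>\dim\mathfrak n$, (F1) shows that some Serre element $(\operatorname{ad}e_i)^{1-a_{ij}}e_j$ is nonzero in $\tilde{\mathfrak n}$. It vanishes in $\mathfrak n$, so it is a multiple of $c$, and $\nu=(1-a_{ij})\alpha_i+\alpha_j$. The coefficient of $\alpha_t$ in $\nu$ is $2$. This forces $i=t$ and $a_{tj}=-1$. ∎

**Lemma 3.** *If a submodule $A\subset V\otimes V$ has the character of $\Lambda^2\mathfrak u$, then $m(A)=0$.*

*Proof.* By (F3) and Lemma 2, $A$ is generated by lowest weight vectors of weights $2\alpha_t+\alpha_j$ with $a_{tj}=-1$. Since $m$ is a module map, it suffices to show that it kills these vectors.

Fix such a $j$. Then $K_j\triangleright E_t=q_t^{-1}E_t$. The vector
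$$E_{jt}=E_j\triangleright E_t=E_jE_t-q_t^{-1}E_tE_j$$
satisfies $F_j\triangleright E_{jt}=\kappa E_t$, where $\kappa=(q_t-q_t^{-1})/(q_j-q_j^{-1})\neq0$.

The weight space of $V\otimes V$ of weight $2\alpha_t+\alpha_j$ is spanned by $E_{jt}\otimes E_t$ and $E_t\otimes E_{jt}$. The generator $F_j$ sends these to $q_t\kappa\,E_t\otimes E_t$ and $\kappa\,E_t\otimes E_t$ respectively. So every lowest weight vector of this weight is a multiple of
$$z_j=E_{jt}\otimes E_t-q_t\,E_t\otimes E_{jt}.$$
Finally, the quantum Serre relation gives
$$m(z_j)=E_jE_t^2-(q_t+q_t^{-1})E_tE_jE_t+E_t^2E_j=0.\tag{3}$$
∎

*Proof of (b).* Pair $V'\otimes V'$ with $V\otimes V$ by
$$\langle y\otimes y',x\otimes x'\rangle=\langle y',x\rangle\langle y,x'\rangle .$$
This pairing is invariant and nondegenerate, and the basis dual to $(y_a\otimes y_b)$ is $(x_b\otimes x_a)$.

The annihilator $A\subset V\otimes V$ of $\mathrm{Sym}_{V'}$ is a submodule dual to $\mathrm{Alt}_{V'}$. By Lemma 1 its weights are the $\xi_a+\xi_b$ with $a<b$. So $m(A)=0$ by Lemma 3.

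Let $f$ be any linear form on $\Lambda_q(V')$. The tensor $\sum_{a,b}f(y_a\wedge y_b)\,x_b\otimes x_a$ represents the form $y\otimes y'\mapsto f(y\wedge y')$, which vanishes on $\mathrm{Sym}_{V'}$. So this tensor lies in $A$ and is killed by $m$. Since $f$ is arbitrary,
$$\sum_{a,b}x_bx_a\otimes (y_a\wedge y_b)=0\quad\text{in }U\otimes\Lambda_q(V').$$
Apply $S^{-1}\otimes\gamma$. As $S^{-1}$ reverses products, the result is $\eth^2=0$. Then $(\eth^*)^2=(\eth^2)^*=0$, and hence $D^2=\eth\eth^*+\eth^*\eth$. ∎

## 4. Proof of (a)

Let $X$ be the span of the $x_k$. They have distinct weights, so $\dim X=N=\dim V$. By (F4), one of them is $E_t$. Since $V=L^+\triangleright E_t$, it suffices to show that $E_j\triangleright X\subset X$ for all $j\in J$.

Put $\tau=T_{w_J}^{-1}$. By (F4), both $x_k$ and $\tau(x_k)=T_{i_{M+1}}\cdots T_{i_{M+k-1}}(E_{i_{M+k}})$ lie in $U^+$.

For $j\in J$ define $j'\in J$ by $\alpha_{j'}=-w_J\alpha_j$. The element $w=w_Js_{j'}$ satisfies $w\alpha_{j'}=\alpha_j$ and $T_{w_J}=T_wT_{j'}$. So (F4) gives
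$$\tau(E_j)=-K_{j'}^{-1}F_{j'},\qquad\tau(K_j)=K_{j'}^{-1}.\tag{4}$$

Consider an element $u=\sum_kx_ku_k$ with $u_k\in L^+$. In $\tau(u)=\sum_k\tau(x_k)\tau(u_k)$, the $\tau(x_k)$ are linearly independent elements of $U^+$, and the $\tau(u_k)$ lie in $U^0U^-$ by (4). The triangular decomposition (F2) therefore yields:

- (i) if $u=0$, then all $u_k=0$;
- (ii) if $\tau(u)\in U^+U^0$, then all $\tau(u_k)\in U^0$, so all $u_k\in U^0\cap L^+=\mathbb C$ and $u\in X$.

By (1), the space $VL^+$ is stable under left multiplication by $L^+$. Hence $VL^+=L^+E_tL^+$. This is the sum of the weight spaces of $U^+$ with $\alpha_t$-coefficient $1$, so it contains $XL^+$. By (i), for every weight $\lambda$,
$$\dim(XL^+)_\lambda=\sum_k\dim L^+_{\lambda-\xi_k}\ \ge\ \dim(VL^+)_\lambda .$$
Therefore $XL^+=L^+E_tL^+$.

Now let $x\in X$ and $j\in J$. By (1), $E_j\triangleright x$ lies in $L^+E_tL^+=XL^+$ and equals $K_j[K_j^{-1}E_j,x]$. By (4),
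$$\tau(E_j\triangleright x)=K_{j'}^{-1}[\tau(x),F_{j'}].$$
This lies in $U^+U^0$, because $\tau(x)\in U^+$ and $[E_i,F_{j'}]\in U^0$ for all $i$. By (ii), $E_j\triangleright x\in X$. ∎

The proof of the theorem is complete.

## 5. Complements

Nothing in this section is used above. We show that two auxiliary results of [KT] and [Z] also follow from the argument.

Any submodule $A$ as in Lemma 3 contains every $z_j$ with $a_{tj}=-1$, because it has the weight $2\alpha_t+\alpha_j$ and no weight below it. So $A$ is exactly the submodule generated by these $z_j$. By Lemma 1 this applies both to $\mathrm{Alt}_V$ and to the annihilator of $\mathrm{Sym}_{V'}$. Hence
$$\mathrm{Alt}_V=\operatorname{Ann}(\mathrm{Sym}_{V'})=\sum_{j:\ a_{tj}=-1}L\,z_j.\tag{5}$$

**The duality that defines $\gamma_-$.** The subspace
$$\bigcap_iV^{\otimes i}\otimes\mathrm{Alt}_V\otimes V^{\otimes(n-2-i)}\subset V^{\otimes n}$$
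is the orthogonal complement of the degree $n$ relations of $\Lambda_q(V)$. By (5) it is also the annihilator of the degree $n$ relations of $\Lambda_q(V')$. It is thus isomorphic both to $\Lambda_q^n(V)$ and to $\Lambda_q^n(V')^*$. This is the identification used in [KT].

**Corollary** (Zwicknagl). *The inclusion $V\subset U$ extends to an isomorphism from $S_q(V)$ onto the subalgebra generated by $E_{\xi_1},\dots,E_{\xi_N}$.*

*Proof.* By Lemmas 1 and 3 the inclusion extends to a homomorphism $\varphi\colon S_q(V)\to U^+$. By (a) it has the stated image.

In the smash product $S_q(V)\rtimes L$, the elements $E_t\in V$ and $E_j\in L$ $(j\in J)$ satisfy all quantum Serre relations:

- Those not involving $E_t$ hold in $L$.
- Those linear in $E_t$ say that $E_j^{1-a_{jt}}\triangleright E_t=0$ in $V$.
- The remaining ones have $a_{tj}=-1$, since the root $\alpha_j-a_{tj}\alpha_t$ has $\alpha_t$-coefficient at most $1$. By the expansion in (3), they say that $z_j$ vanishes in $S_q(V)$. This holds by (5).

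So (F2) gives a homomorphism $\psi\colon U^+\to S_q(V)\rtimes L$. It respects $q$-commutators with the $E_j$, so it is the identity on $V=L^+\triangleright E_t$. Hence $\psi\varphi$ is the inclusion of $S_q(V)$ in the smash product, and $\varphi$ is injective. ∎
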